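\documentclass[10pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\VB}{\mathrm{VB}}
\newcommand{\Alt}{\mathfrak{A}_5}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Virtual Knots Invisible to the\\ Birman-Murakami-Wenzl $R$-Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{\Large Abstract}\end{center}

The orthogonal and symplectic $R$-matrices represent the BMW (Birman-Murakami-Wenzl) algebras, and their state sums, taken over all ranks, determine the Kauffman polynomial. These state sums can also be evaluated on virtual link diagrams, where they give invariants of rotational virtual links.

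We prove that in this setting they do not detect the unknot, even with a bounded amount of cabling. For each $m$, infinitely many distinct virtual knots have diagrams whose state sums equal those of the unknot for every submodule of the first $m$ tensor powers of the vector representation, simultaneously for all classical quantum groups of all ranks. Any finite list of further quantum group modules may be added, and the unknot may be replaced by any non-empty link diagram. The main step is a nilpotency theorem for Brunnian words in $R$-matrices, with a bound that does not depend on the rank.

The corresponding question for the Kauffman polynomial of classical knots is not settled here.

\setcounter{chapter}{-1}
\chapter{Introduction}

Birman and Wenzl \cite{BW89} and Murakami \cite{M87} introduced the BMW algebras in order to express the Kauffman polynomial \cite{K90} as a trace on braids. Turaev \cite{T88} obtained the same invariant from the $R$-matrices of the orthogonal and symplectic quantum groups, with the rank playing the part of the second variable. In \cite{Y08}, Yu identifies the cyclotomic BMW algebras with algebras of tangles in the thickened annulus, using a Markov trace which is an invariant of links in the solid torus.

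The question underlying this theory is how far such invariants go towards classifying knots. For braids the answer is complete. The Lawrence-Krammer representation is faithful, by Bigelow \cite{B01} and Krammer \cite{Kr02}, and Zinno \cite{Z01} identified it with a module for the BMW algebra, so the braid group embeds in that algebra. For knots, the first test is whether the unknot is recognised.

We consider this test when the annulus is replaced by an arbitrary surface, that is, for virtual knots \cite{K99}. A finite dimensional module $W$ for a quantum group assigns a scalar $Z_W(D)$ to each oriented virtual link diagram $D$. One places the braiding at the classical crossings and the ordinary flip at the virtual ones. This is the usual framed quantum invariant when $D$ is classical. In general it is an invariant of \emph{rotational} virtual links, for which the removal of a virtual curl is not allowed; see Kauffman \cite{K15} and Brochier \cite{Br19}.

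\begin{defn}\label{defn:size}
Let $U$ be the vector representation of $U_q(\g)$ when $\g$ is $\mathfrak{so}_{2N+1}$, $\mathfrak{sp}_{2N}$ or $\mathfrak{so}_{2N}$, and the direct sum of the vector representation and its dual when $\g=\mathfrak{gl}_N$. A module $W$ has \emph{\textbf{size at most $m$}} if either
\begin{enumerate}
\item[(i)] $W$ is a submodule of $U^{\otimes j}$, where $1\leq j\leq m$, for one of these $\g$ and \emph{any} $N$; or
\item[(ii)] $W$ is a type $1$ module of dimension at most $m$ for $U_q(\g)$, where $\g$ is any complex semisimple Lie algebra.
\end{enumerate}
\end{defn}

On classical knots, the modules in (i) determine the two-variable Kauffman and HOMFLYPT polynomials of all cables with at most $m$ strands. Every finite collection of finite dimensional type $1$ modules is covered by (ii) for some $m$.

\begin{thm}\label{thm:main}
Let $m\geq1$ and let $D$ be a non-empty oriented virtual link diagram. There are diagrams $D_1,D_2,\ldots$, each with as many components as $D$, such that
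\begin{enumerate}
\item[(a)] $Z_W(D_k)=Z_W(D)$ for every $k$ and every module $W$ of size at most $m$;
\item[(b)] the $D_k$ represent infinitely many distinct virtual links.
\end{enumerate}
If $D$ is a round circle, then the group of each knot $D_k$ maps onto the alternating group $\Alt$.
\end{thm}

In (b) the links are distinct as ordinary virtual links, and hence also as rotational ones. The proof shows as well that, for large $n$, the representations of the virtual braid group $\VB_n$ on the spaces $W^{\otimes n}$ have a non-trivial common kernel. Thus the faithfulness of the BMW $R$-matrices on braids is lost on passing to virtual braids, and no bounded amount of cabling restores it.

The closest earlier results of which we are aware are the following. Kauffman \cite{K99} found non-trivial virtual knots with trivial Jones polynomial, and Dye \cite{D05} found virtual knots undetected by the one-strand and two-strand bracket polynomials. Those results concern a different, non-rotational, extension of the bracket, and neither contain nor follow from Theorem \ref{thm:main}.Examples of rotational virtual links which escape quantum invariants are discussed in \cite{K15}. With several components there is an easy mechanism, since a closed component which only passes over other strands must have constant weight. That mechanism is not available for a knot. In the thickened annulus, Ren \cite{R26} has recently shown that the Kauffman bracket fails to detect the wrapping number.

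Several of our ingredients are standard. Producing knots from the kernel of a braid representation follows Bigelow \cite{B02}, the use of iterated commutators of braids is familiar from Stanford \cite{S96}, and the triangular form of the $R$-matrix is due to Drinfeld. Triangularity alone gives a bound which grows with the rank, and so says nothing about two-variable invariants. The new step is the counting argument which removes this dependence.

Theorem \ref{thm:main} falls short of deciding whether the Kauffman polynomial detects the unknot in $S^3$. Virtual crossings are essential to the construction, for the reason given at the end of Chapter \ref{chap:knots}.

In Chapter \ref{chap:prelim}, we recall virtual braids and the facts about $R$-matrices that are needed later. Chapter \ref{chap:nilpotency} contains the nilpotency theorem. In Chapter \ref{chap:knots}, we combine it with colourings by $\Alt$ to prove Theorem \ref{thm:main}.

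\chapter{Virtual Braids and $R$-Matrices}\label{chap:prelim}

This chapter introduces two actions of the virtual braid group. The first computes the state sums, and the second will be used to distinguish knots. All groups act on the left.

\begin{defn}
The \emph{\textbf{virtual braid group}} $\VB_n$ is generated by $\sigma_1,\ldots,\sigma_{n-1}$, which satisfy the braid relations, and $s_1,\ldots,s_{n-1}$, which satisfy the Coxeter relations of the symmetric group $\mathfrak{S}_n$, subject also to
\[
\sigma_is_j=s_j\sigma_i\quad\text{for }|i-j|\geq2,\qquad\qquad s_is_{i+1}\sigma_i=\sigma_{i+1}s_is_{i+1}.
\]
\end{defn}

For $i\neq j$, choose $\pi\in\mathfrak{S}_n=\langle s_1,\ldots,s_{n-1}\rangle$ with $\pi(1)=i$ and $\pi(2)=j$, and put
\[
a_{ij}:=\pi\,s_1\sigma_1\,\pi^{-1}.
\]
This is a pure virtual braid with one classical crossing, at which strand $i$ passes over strand $j$.

Let $G$ be a group. Then $\VB_n$ acts on $G^n$, with $s_i$ exchanging the entries $x_i$ and $x_{i+1}$, and $\sigma_i$ replacing $(x_i,x_{i+1})$ by $(x_ix_{i+1}x_i^{-1},x_i)$. Therefore
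\begin{equation}\label{eqn:colour}
a_{ij}\text{ replaces }x_j\text{ by }x_ix_jx_i^{-1}\text{ and fixes every other entry.}
\end{equation}
A \emph{$G$-colouring} of a diagram is a labelling of its arcs by elements of $G$ which satisfies the Wirtinger relation at each classical crossing. Labels do not change at virtual crossings. Colourings correspond to homomorphisms from the group of the virtual link to $G$, and this group is an invariant of virtual links \cite{K99}. A tuple fixed by $\beta\in\VB_n$ determines a colouring of the closure of $\beta$.

Now let $q$ be an indeterminate. We work over $\mathbb{C}(q)$, with a root of $q$ adjoined where necessary. For finite dimensional type $1$ modules $W$ and $W'$, the universal $R$-matrix gives an invertible operator $R$ on $W\otimes W'$ with the following standard properties \cite{CP94}.
\begin{enumerate}
\item[(R1)] It is natural in $W$ and $W'$, and it satisfies the Yang-Baxter equation.
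\item[(R2)] On $(W\otimes W')\otimes W''$ it equals $R_{13}R_{23}$, and on $W\otimes(W'\otimes W'')$ it equals $R_{13}R_{12}$.
\item[(R3)] If $v$ and $v'$ have weights $\mu$ and $\mu'$, then
\[
R^{\pm1}(v\otimes v')\in q^{\pm(\mu,\mu')}\,v\otimes v'+\sum_{\beta}W_{\mu+\beta}\otimes W'_{\mu'-\beta},
\]
where $\beta$ runs over the non-zero sums of positive roots.
\end{enumerate}
Other conventions invert $q$ or exchange the positive and negative roots, which makes no difference below.

Let $P$ be the flip on $W\otimes W$. Sending $\sigma_i$ to $PR$ and $s_i$ to $P$, acting on factors $i$ and $i+1$, defines a representation $\rho_W$ of $\VB_n$ on $W^{\otimes n}$, in which
\begin{equation}\label{eqn:Rij}
\rho_W(a_{ij})=R_{ij}.
\end{equation}
The state sum $Z_W$ of a virtual tangle diagram is obtained by composing these operators with the duality maps of the ribbon category. We need only two of its properties.
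\begin{enumerate}
\item[(Z1)] A virtual braid $\beta$ inside a diagram contributes only through the operator $\rho_W(\beta)$.
\item[(Z2)] On classical diagrams, $Z_W$ is an invariant of framed tangles \cite{RT90}.
\end{enumerate}

We next make (R3) more precise for the modules $U$ of Definition \ref{defn:size}. The weights of $U$ are $\pm\varepsilon_1,\ldots,\pm\varepsilon_N$, together with $0$ when $\g=\mathfrak{so}_{2N+1}$, and each has multiplicity one. The linear function $h$ with $h(\varepsilon_i)=N+1-i$ is positive on all positive roots and separates these weights. We may therefore label a weight basis of $U$ as $u_c$, where the integer $c$ is the value of $h$ on the weight. We call $c$ the \emph{height} of $u_c$. Write $\langle c,d\rangle$ for the inner product of the weights of $u_c$ and $u_d$, and observe that
\begin{equation}\label{eqn:orth}
\langle c,d\rangle=0\quad\text{unless}\quad c=\pm d.
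\end{equation}

\begin{lemma}\label{lemma:moves}
Suppose $u_{c'}\otimes u_{d'}$ occurs with non-zero coefficient in $R^{\pm1}(u_c\otimes u_d)$. Then one of the following holds:
\begin{enumerate}
\item[(I)] $(c',d')=(c,d)$, and the coefficient is $q^{\pm\langle c,d\rangle}$;
\item[(II)] $(c',d')=(d,c)$ and $c<d$;
\item[(III)] $d=-c$, $d'=-c'$ and $c<c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (I) fails, then (R3) shows that $c'>c$ and that the two tensors have the same weight. If this weight is zero, we have (III). Otherwise it has the form $\pm2\varepsilon_i$, $\pm\varepsilon_i\pm\varepsilon_j$ with $i\neq j$, or $\pm\varepsilon_i$. Each of these can be written as a sum of two weights of $U$ in at most one way, up to order. This gives (II).
\end{proof}

\chapter{The Nilpotency of Brunnian Words}\label{chap:nilpotency}

In this chapter, we study a single strand which passes repeatedly under $r$ others and never over them. Fix $m\geq1$, and put
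\[
r:=2m^2+1\qquad\text{and}\qquad L:=2(2m^2)^r+1.
\]
Let $F$ be the free group on $a_1,\ldots,a_r$. For a module $W$, let $\pi_W$ be the representation of $F$ on $W^{\otimes(r+1)}$ given by $a_i\mapsto R_{i,r+1}$.

\begin{defn}
An element of $F$ is \emph{\textbf{Brunnian}} if, for each $i$, it becomes trivial on setting $a_i=1$. The Brunnian elements form a normal subgroup, denoted by $B$.
\end{defn}

Since $r\geq2$, every generator has exponent sum zero in a Brunnian word.

\begin{thm}\label{thm:nilpotent}
If $W$ has size at most $m$ and $w_1,\ldots,w_L\in B$, then
\begin{equation}\label{eqn:product}
\big(\pi_W(w_L)-1\big)\cdots\big(\pi_W(w_2)-1\big)\big(\pi_W(w_1)-1\big)=0.
\end{equation}
\end{thm}

The main case is $W=U^{\otimes j}$ with $j\leq m$, for which we need some terminology and two lemmas. Regard $W^{\otimes(r+1)}$ as a tensor product of $(r+1)j$ copies of $U$, one for each of $(r+1)j$ strands. The first $rj$ are the \emph{upper} strands, grouped into $r$ \emph{cables} of $j$ strands each. The last $j$ are the \emph{lower} strands. A \emph{state} $S$ assigns a height to every strand, so the states index a basis.

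By (R2), the operator $\pi_W(a_i^{\pm1})$ is a product of $j^2$ copies of $R^{\pm1}$, one for each pair consisting of a strand in cable $i$ and a lower strand. Hence, for any word $w$, the matrix entry of $\pi_W(w)$ from $S$ to $S'$ is a sum over \emph{histories}. A history is a sequence of states from $S$ to $S'$, with one move of type (I), (II) or (III) for each copy of $R^{\pm1}$, and it contributes the product of the corresponding coefficients. Along a history, upper heights never decrease and lower heights never increase.

\begin{lemma}\label{lemma:capacity}
Let $\ell\in\mathbb{Z}+\frac12$. In any history, at most $2j$ upper strands start below the height $\ell$ and finish above it.
\end{lemma}

\begin{proof}
Consider a move at which an upper strand passes $\ell$. If it has type (II), then the lower strand involved passes $\ell$ downwards. If it has type (III), then the lower strand involved passes $-\ell$ downwards. Each of the $j$ lower strands passes each of $\ell$ and $-\ell$ at most once.
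\end{proof}

\begin{defn}
Let $S$ and $S'$ be states. A \emph{\textbf{contact}} for cable $i$ from $S$ to $S'$ is a triple $(o,u,\epsilon)$, consisting of a strand $o$ of cable $i$, a lower strand $u$ and a sign $\epsilon=\pm1$, such that
\[
S'(u)<S(u)\qquad\text{and}\qquad S'(u)\leq\epsilon S(o)\leq S(u).
\]
\end{defn}

\begin{lemma}\label{lemma:contact}
Let $w\in B$. If the matrix entry of $\pi_W(w)-1$ from $S$ to $S'$ is non-zero, then every cable has a contact from $S$ to $S'$.
\end{lemma}

\begin{proof}
Suppose cable $i$ has no contact, and consider a history for $w$ from $S$ to $S'$. Throughout this history, the height of each lower strand $u$ lies between $S'(u)$ and $S(u)$.

We claim that no strand $o$ of cable $i$ changes height. Otherwise, consider the first move at which $o$ does so. The lower strand $u$ involved in this move strictly decreases. If the move has type (II), then $u$ arrives at the height $S(o)$. If it has type (III), then $u$ departs from the height $-S(o)$. Either possibility gives a contact, which proves the claim.

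Thus every move involving a strand $o$ of cable $i$ and a lower strand $u$ has type (I). If $S'(u)=S(u)$, its coefficient is $q^{\pm\langle S(o),S(u)\rangle}$. If $S'(u)<S(u)$, then the height of $u$ never equals $\pm S(o)$, so by (\ref{eqn:orth}) the coefficient is $1$, which again equals $q^{\pm\langle S(o),S(u)\rangle}$. It follows that each letter $a_i^{\pm1}$ of $w$ leaves the state unchanged and contributes $\kappa^{\pm1}$, where
\[
\kappa:=\prod_{o,u}q^{\langle S(o),S(u)\rangle},
\]
the product being over the strands $o$ of cable $i$ and all lower strands $u$. These contributions cancel, because $a_i$ has exponent sum zero.

Let $\bar w$ be the word obtained from $w$ by deleting every letter $a_i^{\pm1}$. Deleting the corresponding moves is a bijection from the histories for $w$ from $S$ to $S'$ onto those for $\bar w$, with inverse given by inserting moves of type (I). We have just seen that it preserves contributions. As $w$ is Brunnian, $\pi_W(\bar w)=1$. Hence the entry of $\pi_W(w)-1$ from $S$ to $S'$ is zero.
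\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
Suppose first that $\dim W\leq m$. Choose a linear function which is positive on all positive roots, and filter $W^{\otimes(r+1)}$ by its value on the weight of the last factor. This filtration has at most $m$ non-zero quotients. By (R3), it is preserved by $F$, and the generators act on each quotient by diagonal matrices in a weight basis. A Brunnian word therefore acts trivially on every quotient. Since $L\geq m$, equation (\ref{eqn:product}) follows.

Now let $W$ be as in Definition \ref{defn:size}(i). By (R1), we may assume that $W=U^{\otimes j}$. Suppose (\ref{eqn:product}) fails. Then there are states $S_0,S_1,\ldots,S_L$ such that, for each $l$, the entry of $\pi_W(w_l)-1$ from $S_{l-1}$ to $S_l$ is non-zero. By Lemma \ref{lemma:contact}, every cable has a contact from $S_{l-1}$ to $S_l$. In particular $S_{l-1}\neq S_l$, so the same entry of $\pi_W(w_l)$ is non-zero, and there is a history from $S_{l-1}$ to $S_l$. Joining these gives a single history passing through all the $S_l$.

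For each $l$, choose one contact for each cable. There are at most $(2j^2)^r$ possible lists of $r$ triples, and $L>2(2j^2)^r$. Hence there are three indices $l_1<l_2<l_3$ for which the same list
\[
(o_1,u_1,\epsilon_1),\ \ldots,\ (o_r,u_r,\epsilon_r)
\]
has been chosen. Since $r>2j^2$ and there are only $j$ lower strands, some lower strand $u$ equals $u_i$ for at least $2j+1$ values of $i$. This strand strictly decreases at step $l_2$, so there is a half-integer $\ell$ with
\[
S_{l_2}(u)<\ell<S_{l_2-1}(u).
\]
Take any $i$ with $u_i=u$. The contacts at steps $l_1$ and $l_3$, together with the monotonicity of the height of $u$, give
\begin{align*}
\epsilon_iS_{l_1-1}(o_i)&\geq S_{l_1}(u)\geq S_{l_2-1}(u)>\ell,\\
\epsilon_iS_{l_3-1}(o_i)&\leq S_{l_3-1}(u)\leq S_{l_2}(u)<\ell.
\end{align*}
The height of $o_i$ never decreases, so $\epsilon_i=-1$, and therefore
\[
S_{l_1-1}(o_i)<-\ell<S_{l_3-1}(o_i).
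\]
The strands $o_i$ lie in different cables. We have thus found $2j+1$ distinct upper strands which pass the height $-\ell$, contradicting Lemma \ref{lemma:capacity}.
\end{proof}

Write $B^{(1)}:=B$ and $B^{(l+1)}:=[B,B^{(l)}]$ for the lower central series of $B$.

\begin{cor}\label{cor:kernel}
The subgroup $B^{(L)}$ lies in the kernel of $\pi_W$ for every $W$ of size at most $m$.
\end{cor}

\begin{proof}
Let $I$ be the augmentation ideal of $\mathbb{Z}B$. The identity
\[
xyx^{-1}y^{-1}-1=\big((x-1)(y-1)-(y-1)(x-1)\big)x^{-1}y^{-1}
\]
shows, by induction on $l$, that $B^{(l)}\subseteq1+I^l$. The ideal $I^L$ is spanned by the products $(w_L-1)\cdots(w_1-1)$ with all $w_l\in B$, and these act as zero by Theorem \ref{thm:nilpotent}.
\end{proof}

\noindent\textbf{Remark:} Moves of type (III) allow a height to change arbitrarily many times as $N$ grows. This is why the filtration used for modules of bounded dimension gives no bound independent of the rank.

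\chapter{Construction of the Knots}\label{chap:knots}

By Corollary \ref{cor:kernel}, there are many virtual braids which no module of size at most $m$ can see. Our aim now is to choose one whose insertion into a diagram of the unknot changes the knot type. Let $n:=r+1$, so that $n\geq4$.

For $1\leq j\leq n$, let $\phi_j:F\to\VB_n$ send $a_1,\ldots,a_r$ to the elements $a_{ij}$ with $i\neq j$, taken in increasing order of $i$. By (\ref{eqn:Rij}), the representation $\rho_W\phi_j$ is conjugate to $\pi_W$ by a permutation of the tensor factors. Hence
\begin{equation}\label{eqn:invisible}
\rho_W\big(\phi_j(w)\big)=1\quad\text{for all }w\in B^{(L)}\text{ and all }W\text{ of size at most }m.
\end{equation}

\begin{lemma}\label{lemma:onto}
Let $\theta:F\to\Alt$ be a surjective homomorphism with $\theta(a_i)\neq1$ for all $i$. Then $\theta(B^{(L)})=\Alt$.
\end{lemma}

\begin{proof}
Let $N_i$ be the normal closure of $a_i$ in $F$. Since $\Alt$ is simple, $\theta(N_i)=\Alt$. The subgroup $[N_1,[N_2,\ldots,[N_{r-1},N_r]\ldots]]$ lies in every $N_i$, and hence in $B$. Since $\Alt$ is perfect, this subgroup maps onto $\Alt$. Thus $\theta(B)=\Alt$, and perfectness then gives $\theta(B^{(l)})=\Alt$ for all $l$.
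\end{proof}

Put $x:=(1\,2\,3)$ and $y:=(3\,4\,5)$. These generate $\Alt$, in which all $3$-cycles are conjugate. Let
\[
p:=(x,y,x,y,\ldots)\in\Alt^n\qquad\text{and}\qquad\gamma:=\sigma_1\sigma_2\cdots\sigma_{n-1}.
\]

\begin{prop}\label{prop:braid}
There is a pure virtual braid $\nu\in\VB_n$ such that $\nu\gamma p=p$ and $\rho_W(\nu)=1$ for every $W$ of size at most $m$.
\end{prop}

\begin{proof}
From the definition of the action,
\[
\gamma p=(gp_ng^{-1},p_1,\ldots,p_{n-1}),\qquad\text{where }g=p_1\cdots p_{n-1}.
\]
All entries of this tuple are $3$-cycles, and its third and fourth entries are $y$ and $x$. We change its entries into those of $p$ one at a time, in the order $j=1,\ldots,n$.

At stage $j$, the entries other than the $j^{\mathrm{th}}$ include both $x$ and $y$. Indeed, these occupy the third and fourth positions if $j\leq2$, and the first and second positions if $j\geq3$. Let $\theta:F\to\Alt$ send $a_1,\ldots,a_r$ to these other entries, in order. Then Lemma \ref{lemma:onto} applies, so there is some $w_j\in B^{(L)}$ for which $\theta(w_j)$ conjugates the current $j^{\mathrm{th}}$ entry to $p_j$. By (\ref{eqn:colour}), the braid $\phi_j(w_j)$ performs this conjugation and fixes the other entries.

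Now put $\nu:=\phi_n(w_n)\cdots\phi_1(w_1)$. This braid is pure and sends $\gamma p$ to $p$. By (\ref{eqn:invisible}), it lies in the kernel of $\rho_W$ for every $W$ of size at most $m$.
\end{proof}

Observe that $\nu\neq1$, because $\gamma p\neq p$. This proves the statement about virtual braid groups made in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Close up all strands of $\nu\gamma$ except the first. Since $\nu$ is pure and $\gamma$ induces an $n$-cycle, the result is a tangle consisting of a single arc. Doing the same to $\gamma$ alone gives a classical unknotted arc with $n-1$ curls. Let $J$ be the tangle obtained from $\nu\gamma$ in this way, followed by $n-1$ classical curls of the opposite sign. By Proposition \ref{prop:braid} and (Z1), deleting $\nu$ does not change the operator of $J$. Hence (Z2) gives
\begin{equation}\label{eqn:identity}
Z_W(J)=\id_W\quad\text{for every }W\text{ of size at most }m.
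\end{equation}
Let $D_k$ be obtained by inserting $k$ consecutive copies of $J$ into an arc of $D$. The number of components is unchanged, and (a) follows from (\ref{eqn:identity}).

The tangle $J$ has at least two $\Alt$-colourings in which both ends are labelled $x$. One is constant. The other is determined by the tuple $p$, which is fixed by $\nu\gamma$ and has first entry $x$. We may label the rest of $D_k$ by $x$ and choose either colouring independently in each copy of $J$. Hence $D_k$ has at least $2^k$ colourings. The number of $\Alt$-colourings is a finite invariant of a virtual link, so (b) follows.

Finally, the second colouring of $J$ uses both $x$ and $y$. Any colouring of $D_k$ which involves it therefore defines a homomorphism onto $\Alt$. This completes the proof.
\end{proof}

\noindent\textbf{Remark:} Equation (\ref{eqn:identity}) is local. It follows that $J$ may also be inserted into a diagram with flagpoles, such as the affine tangles of \cite{Y08}, without changing the state sum, whichever modules are placed on the flagpoles.

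\medskip
Virtual crossings entered the argument at one point: they allow a strand to pass under its neighbours in any prescribed order without ever passing over them. In a classical braid with a fixed order of over-strands and under-strands, such a word carries no information beyond its permutation. The faithfulness of the Lawrence-Krammer representation also shows that no non-trivial classical braid can take the place of $\nu$. A classical analogue of Theorem \ref{thm:main} would therefore need a different construction.

\end{document}
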